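# Sharp thresholds for upper level sets of Lelong numbers and plane curves of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a positive closed current of bidimension $(1,1)$ and unit mass on $\mathbb P^2$. We prove that, for every $d\ge1$, the points where $T$ has Lelong number larger than $2/(d+3)$ lie on a curve of degree $d$, with at most one exception. Both the threshold and the number of exceptions are optimal. This extends Coman's theorems for lines and conics to all degrees. It answers a question of Kişisel and Yazıcı, who asked for two exceptions. For large $d$ we determine, to within 2, the maximal number of exceptions at every threshold $2/m$ with $d+4\le m\le 2d+2$. We also extend Coman's theorem on conics to $\mathbb P^N$.

## 1. Introduction

Throughout, $T$ is a positive closed current of bidimension $(1,1)$ and mass $1$, on $\mathbb P^2$ unless stated otherwise. Put
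$$V_\alpha(T)=\{x:\nu(T,x)>\alpha\},\qquad E_\alpha(T)=\{x:\nu(T,x)\ge\alpha\}.$$
A plane curve of degree $d$ is the zero set of a nonzero form of degree $d$. For a subset $S$ of a plane, let
$$\operatorname{ex}_d(S)=\min\{|S\setminus C| : C\text{ a curve of degree }d\}.$$

### Known results

* Coman [Co] proved $\operatorname{ex}_1(V_{2/3}(T))=0$, $\operatorname{ex}_1(V_{1/2}(T))\le1$ and $\operatorname{ex}_2(V_{2/5}(T))\le 1$. His two results on lines hold in $\mathbb P^N$.
* Coman and Truong [CT, §3] showed that, in $\mathbb P^N$, all but at most one point of $V_{2/5}(T)$ lie on a curve of degree at most 2, provided $|V_{2/5}(T)|>37$.
* Kişisel and Yazıcı [KY1] proved $\operatorname{ex}_3(V_{1/3}(T))\le2$.
* In November 2026 the same authors [KY2] obtained $\operatorname{ex}_d(V_{3/(d+5)}(T))\le 2$ for all $d$. They asked whether $\operatorname{ex}_d(V_{2/(d+3)}(T))\le2$, and showed that this threshold would be sharp.
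* Chudnovsky's inequality for finite plane sets [Ch, EV], combined with approximation by divisors, gives $\operatorname{ex}_d(V_{2/(d+2)}(T))=0$. Hà and Sivakumar [HS] recently proved that inequality in all dimensions.

### New results

**Theorem 1.** *Let $d\ge1$ and $\alpha\ge 2/(d+3)$. Then either $V_\alpha(T)$ lies on a curve of degree $d$, or $V_\alpha(T)$ is finite and all but one of its points lie on a curve of degree $d$.*

This answers the question of [KY2] with one exception instead of two. It is new for every $d\ge3$.

Next we consider smaller thresholds. Only $\alpha\ge1/(d+1)$ is of interest: if $\Gamma$ is irreducible of degree $d+1$ and $T=[\Gamma]/(d+1)$, then $\operatorname{ex}_d(V_\alpha(T))=\infty$ for $\alpha<1/(d+1)$. For integers $m\ge1$ and $d\ge0$ put
$$g(m)=\frac{(m-1)(m-2)}2,\qquad \delta_d=\frac{d(d+3)}2,\qquad K(d,m)=g(m)-\delta_d .$$
Thus $K(d,d+3)=1$ and $K(d,m)-K(d,m-1)=m-2$. Let
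$$M(d,m)=\sup_T\ \operatorname{ex}_d\big(V_{2/m}(T)\big).$$

**Theorem 2.** *Let $d\ge1$.*

*(a) If $d+3\le m\le2d+2$, then $M(d,m)\le K(d,m)$.*

*(b) If $m\ge d+4$, then $M(d,m)\ge K(d,m-1)+2$.*

*(c) If $d\ge2\cdot10^5$ and $d+4\le m\le 2d+2$, then $M(d,m)\le K(d,m-1)+4$.*

Let $\alpha(d,k)$ be the optimal threshold for $k$ exceptions, that is, the infimum of those $\alpha$ with $\operatorname{ex}_d(V_\alpha(T))\le k$ for all $T$.

**Corollary 3.** *For all $d\ge 1$ we have $\alpha(d,1)=\alpha(d,2)=2/(d+3)$, and $\alpha(d,k)=1/(d+1)$ for $k\ge K(d,2d+2)$. If $d\ge2\cdot10^5$ and $d+4\le m\le2d+2$, then*
$$\alpha(d,k)=\frac2m\qquad\text{for}\quad K(d,m-1)+4\le k<K(d,m).$$
*In particular, for such $d$, $\alpha(d,k)=2/(d+4)$ for $5\le k\le d+2$.*

So for large $d$ the optimal threshold is determined for all $k$, except four values in each block of $m-2$ consecutive values. We do not close the gap of 2 between (b) and (c), and we have not optimized the bound $2\cdot10^5$.

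Finally, we remove the hypothesis $|V_{2/5}(T)|>37$ from the theorem of Coman and Truong.

**Theorem 4.** *Let $T$ be a positive closed current of bidimension $(1,1)$ and mass 1 on $\mathbb P^N$, $N\ge2$. Then either $V_{2/5}(T)$ lies on two skew lines, or it lies in a plane and all but at most one of its points lie on a conic.*

**Method.** We replace $T$ by a $\mathbb Q$-divisor and minimize its degree while keeping its multiplicities at least 2. Minimality controls the components with large coefficients. The remaining points are counted by a vanishing theorem, an idea that goes back to Esnault and Viehweg [EV]. Theorem 2(c) rests on a stability statement (Proposition 11): a set that nearly attains this count consists, up to a few points, of singular points of one reduced curve.

## 2. From currents to divisors

For an effective $\mathbb Q$-divisor $\theta=\sum a_iC_i$ on a plane, with the $C_i$ distinct and irreducible, let $\nu_x(\theta)=\sum a_i\operatorname{mult}_xC_i$. We use the following case of [Co, Proposition 2.1].

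> Let $T$ be a positive closed current of bidimension $(1,1)$ and mass 1 on $\mathbb P^N$, and let $S\subset\mathbb C^N$ be finite. Let $u$ be plurisubharmonic on $\mathbb C^N$ and locally bounded outside a finite set. Suppose $u(z)\le t\log\|z\|+O(1)$ at infinity, and $u(z)\le b_x\log\|z-x\|+O(1)$ near each $x\in S$, where $b_x>0$. Then
> $$\sum_{x\in S}b_x\,\nu(T,x)\le t.\tag{1}$$

**Lemma 5.** *Let $T$ be as above, $\Pi\subset\mathbb P^N$ a plane, and $S\subset V_{2/m}(T)\cap\Pi$ a nonempty finite set. There is an effective $\mathbb Q$-divisor $\theta$ on $\Pi$ with $\deg\theta<m$ and $\nu_x(\theta)\ge2$ for all $x\in S$.*

*Proof.* Choose affine coordinates $(z,w)\in\mathbb C^2\times\mathbb C^{N-2}$ on a chart containing $S$, with $\Pi=\{w=0\}$. Let $X$ be the blow-up of $\Pi$ at $S$, with line class $H$, exceptional curves $E_x$, and $E=\sum E_x$. Put $\beta=\min_{x\in S}\nu(T,x)>2/m$.

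Let $tH-\sum b_xE_x$ be very ample, so that $0<b_x\le t$. A basis of its sections gives polynomials $f_i(z)$ of degree at most $t$. They vanish to order at least $b_x$ at each $x\in S$ and have no other common zero. Applying (1) to
$$u=\tfrac12\log\Big(\sum_i|f_i(z)|^2+\|w\|^{2t}\Big)$$
gives $t-\beta\sum b_x\ge0$.

So $H-\beta E$ has nonnegative intersection with every ample class on the surface $X$, and is therefore pseudoeffective. Take a rational $\beta'\in(2/m,\beta)$. The class $H-\beta'E$ is a positive combination of $H-\beta E$ and the big class $H$, so it is big. Hence there is an effective divisor $\Gamma$ on $\Pi$, of some degree $q>0$, with multiplicity at least $q\beta'$ on $S$. Take $\theta=2\Gamma/(q\beta')$. ∎

**Lemma 6.** *If every finite subset $S$ of a plane set $V$ has $\operatorname{ex}_d(S)\le k$, then $\operatorname{ex}_d(V)\le k$.*

*Proof.* In the projective space of forms of degree $d$, let $Y_S$ consist of the forms that vanish at all but at most $k$ points of $S$. It is a nonempty finite union of linear subspaces, and $Y_{S\cup S'}\subset Y_S\cap Y_{S'}$. By compactness, some form lies in all the $Y_S$. ∎

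Any $\delta_d$ points lie on a curve of degree $d$. Hence, for a curve $F$ of degree $f\le d$,
$$\operatorname{ex}_d(S)\le\max\{0,\ |S\setminus F|-\delta_{d-f}\}.\tag{2}$$
Direct computation gives $g(m-f)-\delta_{d-f}=K(d,m)-f(m-d-3)$, and this number is positive if $m\ge d+3$. So for $m\ge d+3$, $0\le f\le d$ and $c\ge0$,
$$|S\setminus F|\le g(m-f)+c\quad\Longrightarrow\quad \operatorname{ex}_d(S)\le K(d,m)-f(m-d-3)+c.\tag{3}$$

We also use the identity
$$g(e+f)=g(e)+g(f)+ef-1.\tag{4}$$
With the genus formula and Bézout's theorem, it shows that a reduced curve $B$ of degree $D$ with $r$ components satisfies
$$|\operatorname{Sing}B|\le g(D)+r-1=\binom D2-(D-r).\tag{5}$$

## 3. Proofs of Theorems 1 and 2(a)

**Lemma 7 (counting).** *Let $n\ge1$ be an integer. Let $\theta$ be an effective $\mathbb Q$-divisor with all coefficients at most 1 and $\deg\theta<n$. Then at most $g(n)$ points satisfy $\nu_x(\theta)\ge2$.*

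*Proof.* We use induction on the number of coefficients equal to 1.

Suppose there are none. The multiplier ideal $\mathcal J(\theta)$ is then trivial outside the singular points of the support of $\theta$, so it defines a finite scheme $Y$. This scheme contains every point with $\nu_x(\theta)\ge2$ [La, Proposition 9.3.2]. Since $n>\deg\theta$, Nadel's vanishing theorem [La, Theorem 9.4.8] gives
$$H^1\big(\mathbb P^2,\mathcal O(n-3)\otimes\mathcal J(\theta)\big)=0.$$
Hence $H^0(\mathcal O(n-3))\to H^0(\mathcal O_Y(n-3))$ is onto, and $Y$ has length at most $h^0(\mathcal O(n-3))=g(n)$.

Otherwise write $\theta=C+R$, where $C$ is irreducible of degree $e$ and is not a component of $R$. Put $f=n-e$. Then $0\le\deg R<f$. The points with $\nu_x(\theta)\ge2$ are of three kinds.

* At most $g(f)$ lie off $C$, by induction.
* At most $g(e)$ are singular points of $C$.
* The others are smooth points of $C$ with $\nu_x(R)\ge1$. By Bézout there are at most $e\deg R<ef$ of them, hence at most $ef-1$.

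By (4), the total is at most $g(n)$. ∎

The next lemma deals with coefficients larger than 1.

**Lemma 8 (reduction).** *Let $S$ be a finite set and $m$ an integer. Suppose some effective $\mathbb Q$-divisor of degree less than $m$ has multiplicity at least 2 on $S$. Then there are a reduced, possibly empty, curve $A$ of degree $h<m/2$ and an effective $\mathbb Q$-divisor $\theta$ such that, with $n=m-h$:*

1. *all coefficients of $\theta$ are at most 1, $\deg\theta<n$, and $\nu_x(\theta)\ge2$ on $S\setminus A$;*
2. *the components of $\theta$ with coefficient greater than $2/3$ have total degree at most $n-1$.*

*Proof.* Let $C_i$ be the components of the given divisor. Minimize the degree of $\sum a_iC_i$ subject to $a_i\ge0$ and $\sum a_i\nu_x(C_i)\ge2$ for $x\in S$. This is a feasible rational linear program, bounded below, so it has a rational minimizer $\theta_0$. Put $\mu=\deg\theta_0<m$.

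Let $A$ be the reduced sum of the components of $\theta_0$ with coefficient greater than 1. For small $t>0$ consider
$$\theta_t=(1+t)\theta_0-2tA.$$
It is effective, and its coefficients along $A$ still exceed 1. Let $x\in S$. If $\nu_x(A)\le1$, then $\nu_x(\theta_t)\ge2(1+t)-2t=2$. If $\nu_x(A)\ge2$, then $\nu_x(\theta_t)\ge\nu_x(A)\ge2$. So $\theta_t$ satisfies the constraints. Minimality gives $(1+t)\mu-2th\ge\mu$, that is, $h\le\mu/2<m/2$.

Let $\theta$ be $\theta_0$ with the components of $A$ deleted. Then $\deg\theta\le\mu-h<n$, and property 1 holds.

Now let $A^*\supset A$ be the reduced sum of the components of $\theta_0$ with coefficient greater than $2/3$. For small $t>0$, the divisor $(1+t)\theta_0-tA^*$ is effective and satisfies the constraints. This is clear at points with $\nu_x(A^*)\le2$. At points with $\nu_x(A^*)\ge3$ it holds because $\nu_x(\theta_0)>2$. Minimality gives $\deg A^*\le\mu<m$. Hence $\deg(A^*-A)\le n-1$, which is property 2. ∎

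**Proof of Theorem 2(a).** Let $S\subset V_{2/m}(T)$ be finite, and apply Lemmas 5 and 8. Since $h<m/2\le d+1$, we have $h\le d$. Lemma 7 gives $|S\setminus A|\le g(m-h)$. By (3), $\operatorname{ex}_d(S)\le K(d,m)$. Lemma 6 finishes the proof. ∎

For $m=d+2$, the same argument with (2) and $g(d+2-h)\le\delta_{d-h}$ recovers the consequence of Chudnovsky's inequality mentioned above:
$$\operatorname{ex}_d\big(V_{2/(d+2)}(T)\big)=0\qquad(d\ge1).\tag{6}$$

**Proof of Theorem 1.** We may assume $\alpha=2/(d+3)$. Theorem 2(a) with $m=d+3$ gives $\operatorname{ex}_d(V_\alpha(T))\le1$. It remains to show that there is no exception when $V_\alpha(T)$ is infinite.

In that case, by Siu's theorem [Si], $E_\alpha(T)$ contains an irreducible curve $C$ of some degree $e$, and $T=\alpha[C]+R$ with $R$ positive and closed. The mass of $R$ is $m'/(d+3)$, where $m'=d+3-2e\ge0$. If $m'=0$, then $V_\alpha(T)=\operatorname{Sing}C$ would be finite. So $m'\ge1$, which implies $e\le d$.

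If $m'\le2$, the Lelong numbers of $R$ are at most $\|R\|\le\alpha$, so $V_\alpha(T)\subset C$. If $m'\ge3$, then $V_\alpha(T)\setminus C\subset V_{2/m'}(R/\|R\|)$, which lies on a curve of degree $m'-2$ by (6). The total degree is $e+m'-2=d+1-e\le d$. ∎

**Remark.** Since Lemma 5 holds in $\mathbb P^N$, we have also proved
$$\operatorname{ex}_d\big(V_{2/(d+3)}(T)\cap\Pi\big)\le1\tag{7}$$
for every $T$ on $\mathbb P^N$ and every plane $\Pi$. In algebraic terms, the proof shows that a finite plane set with Waldschmidt constant less than $(d+3)/2$ has all but at most one of its points on a curve of degree $d$.

## 4. Sharpness and proof of Theorem 2(b)

The following example is from [KY2]. Take $d+3$ general lines $L_i$ and $T=\frac1{d+3}\sum[L_i]$. The set $E_{2/(d+3)}(T)$ consists of their intersection points, with $d+2$ on each line. Suppose a curve of degree $d$ misses at most two of these points. Then at least $d+2$ of the lines meet it in $d+1$ or more points, so they are all contained in it. This is impossible. Hence
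$$\operatorname{ex}_d\big(E_{2/(d+3)}(T)\big)\ge3.\tag{8}$$

Call a finite set $S$ *$d$-general* if $|S|>\delta_d$ and no $\delta_d+1$ of its points lie on a curve of degree $d$. Such a set has $\operatorname{ex}_d(S)=|S|-\delta_d$.

**Lemma 9.** *For $d\ge1$ and $m\ge d+3$, there is an irreducible curve $\Gamma$ of degree $m$ with $g(m)$ nodes that form a $d$-general set.*

*Proof.* We use the classical monodromy argument for rational nodal curves (see [Ha]). Project the rational normal curve in $\mathbb P^m$ from a general $(m-3)$-plane $\Lambda$. The image $\Gamma$ has $g(m)$ nodes. They correspond to the points where $\Lambda$ meets the secant variety, which is an irreducible threefold.

By the uniform position theorem [ACGH, Ch. III, §1], monodromy permutes these points by the full symmetric group. So the pairs consisting of $\Lambda$ and an ordering of the nodes form an irreducible variety $I$, finite over an open subset of the Grassmannian.

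No curve of degree $d$ contains all the nodes, by Bézout, since $2g(m)>m(m-3)\ge md$. By linear algebra, some $\delta_d+1$ of the nodes lie on no such curve. Thus the condition that the first $\delta_d+1$ nodes lie on a curve of degree $d$ defines a proper closed subset of $I$. A general $\Lambda$ is outside its image. ∎

For this curve and $T=[\Gamma]/m$ we get
$$\operatorname{ex}_d\big(E_{2/m}(T)\big)=K(d,m).\tag{9}$$

The exception in Theorem 1 does occur. Take the average of $d+2$ general lines. Their intersection points have Lelong number $2/(d+2)>2/(d+3)$. They lie on no curve of degree $d$, because each line contains $d+1$ of them.

**Proof of Theorem 2(b).** Put $D=m-1\ge d+3$, and take $\Gamma$ of degree $D$ from Lemma 9. Any $\delta_d$ points of a $d$-general set lie on exactly one curve of degree $d$, and these finitely many curves meet $\Gamma$ in a finite set. So we can add to the nodes two smooth points $p,q\in\Gamma$, one at a time, and obtain a $d$-general set $S$. Then $\operatorname{ex}_d(S)=K(d,m-1)+2$.

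On the blow-up at $S$, let $\tilde\Gamma$ be the strict transform of $\Gamma$, and let $W=H-E_p-E_q$. Then $mH-2E=\tilde\Gamma+W$, and
$$\tilde\Gamma^2=-D^2+6D-6,\qquad\tilde\Gamma\cdot W=D-2,\qquad W^2=-1.$$
The class $P=\tilde\Gamma+(D-2)W$ has $P^2=2D-2>0$ and $P\cdot H>0$, so it is big by Riemann–Roch. Hence $(D-2)(mH-2E)=P+(D-3)\tilde\Gamma$ is big.

Bigness is an open condition, so $(m-\varepsilon)H-2E$ has an effective multiple for some rational $\varepsilon>0$. The normalized current of integration $T$ along the corresponding plane divisor satisfies $S\subset V_{2/m}(T)$. ∎

## 5. The structure of nearly extremal sets

We need a standard combination of Bézout's theorem and the genus formula. A similar computation appears in [KY2].

**Lemma 10.** *Let $\theta$ be an effective $\mathbb Q$-divisor of degree $\mu$ and $S$ a finite set. If $C$ is a component of degree $e$ and coefficient $a$, then*
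$$\sum_{x\in S}\nu_x(C)\,(\nu_x(\theta)-a)\le(\mu-a)e.\tag{10}$$
*If all coefficients of $\theta$ are at most $b$, then*
$$\sum_{x\in S}\nu_x(\theta)\,(\nu_x(\theta)-b)\le\mu^2.\tag{11}$$

*Proof.* Bézout gives $\sum\nu_x(C)(\nu_x(\theta)-a\nu_x(C))\le e(\mu-ae)$. Adding $a$ times the inequality $\sum\nu_x(C)(\nu_x(C)-1)\le e(e-1)$ gives (10). Multiplying (10) by $a$ and summing over the components gives (11). ∎

**Proposition 11.** *Let $n\ge10^5$ be an integer. Let $\theta$ be an effective $\mathbb Q$-divisor with coefficients at most 1 and $\deg\theta<n$. Assume that its components with coefficient greater than $2/3$ have total degree at most $n-1$. Let $S$ be a finite set with $\nu_x(\theta)\ge2$ on $S$ and $|S|>g(n-1)$.*

*Then there is a reduced curve $B$ such that, with $Z=S\setminus\operatorname{Sing}B$, one of the following holds.*

*(I) $\deg B=n-1$, $|Z|\le4$ and $|S\setminus B|\le1$.*

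*(II) $\deg B=n-2$, $|Z|<4000$, $|S\setminus B|\le4$, and at least $4000$ components of $B$ are lines disjoint from $Z$.*

*Proof.* Write $\theta=\sum a_iC_i$ and $e_i=\deg C_i$. Let $B$ be the reduced sum of the $C_i$ with $a_i>0.99$. Let $R=\sum_{a_i\le0.99}a_iC_i$. Put
$$D=\deg B,\qquad s=n-D,\qquad\rho=\deg R,\qquad U=\sum_{C_i\subset B}(1-a_i)e_i .$$
By hypothesis $s\ge1$. Since $\deg\theta=D-U+\rho<n$,
$$\rho<s+U.\tag{12}$$
Note that $\nu_x(R)\ge1$ on $Z$, and $\nu_x(R)\ge2$ on $S\setminus B$.

**Step 1: $s\in\{1,2\}$, $U<4.1$ and $|Z|<4000$.**

By (10),
$$\sum_{x\in S}\nu_x(C_i)\le e_i\,\frac{n-a_i}{2-a_i}=e_i\Big(n-1-(n-2)\frac{1-a_i}{2-a_i}\Big).$$
Put $\Phi=\sum_i a_ie_i\frac{1-a_i}{2-a_i}$, a sum of nonnegative terms. Multiplying by $a_i$ and summing gives
$$(n-2)(n-3)+2\le2|S|\le n(n-1)-(n-2)\Phi .$$
Hence $\Phi\le4$.

For components of $B$ we have $a_i/(2-a_i)>99/101$, so $U\le404/99<4.1$. For components of $R$ we have $(1-a_i)/(2-a_i)\ge1/101$, so $\rho\le404$. Since $|S|>g(n-1)$, Lemma 7 forces $\deg\theta\ge n-1$. Therefore $D\ge n-1-\rho$, and $s\le405$.

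Applying (11) to $R$ and $Z$, and then (12), gives
$$|Z|\le100\rho^2\le100(s+4.1)^2.\tag{13}$$
Suppose $3\le s\le405$. In this range $(s+4.1)^2\le500(s-2)$; by convexity it is enough to check the endpoints. So $|Z|\le50000(s-2)$. On the other hand, (5) gives
$$|Z|>\binom{n-2}2-\binom{n-s}2\ge(s-2)(n-s)>50000(s-2).$$
This contradiction shows that $s\le2$. Now (13) gives $|Z|\le3721$.

**Step 2: an inequality for conics.**

Let $Q$ be any conic, possibly degenerate. Write $R=R_1+R_2$, where $R_1$ collects the terms of $R$ supported in $Q$. Put $\rho_k=\deg R_k$. We claim that
$$\rho_1+\tfrac12\rho_2<s+\tfrac1{18}.\tag{14}$$

Let $n_2$ and $n_3$ be the numbers of points of $S$ where $\nu_x(B)=2$ and $\nu_x(B)\ge3$, respectively. Put $\Delta=\binom D2-n_2-n_3$. Since $n_2+n_3=|S|-|Z|$,
$$\Delta\le\binom{n-1}2-\binom{n-2}2+4000\le n+4000.$$
Applying (10) to the divisor $B$ and summing over its components gives $2n_2+6n_3\le D(D-1)$, that is, $2n_3\le\Delta$. Thus
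$$D(D-1)-2n_2=2\Delta+2n_3\le3n+12000.$$

Let $G$ be the set of points of $S$ with $\nu_x(B)=2$ that lie off the support of $R_1$. This support has degree at most 2 and no component in common with $B$. By Bézout it contains at most $D$ singular points of $B$, so $|G|\ge n_2-D$.

For $C_i\subset B$ put
$$\varepsilon_i=(D-1)e_i-\sum_{x\in G}\nu_x(C_i).$$
By (10) applied to $B$ and $G$, we have $\varepsilon_i\ge0$. Moreover
$$\sum_{C_i\subset B}\varepsilon_i=D(D-1)-2|G|\le5n+12000.$$

At a point $x\in G$,
$$\nu_x(R_2)\ge2-\sum_{C_i\subset B}a_i\nu_x(C_i)=\sum_{C_i\subset B}(1-a_i)\nu_x(C_i).$$
Apply Bézout to $B$ and $R_2$, and use $0\le1-a_i<0.01$:
$$\tfrac12D\rho_2\ge\sum_{x\in G}\nu_x(R_2)\ge(D-1)U-\sum_{C_i\subset B}(1-a_i)\varepsilon_i\ge(D-1)U-(0.05n+120).$$
Since $U<5$, $D\ge n-2$ and $n\ge10^5$, this gives
$$\tfrac12\rho_2\ge U-\frac{0.05n+125}{n-2}>U-\frac1{18}.$$
Subtracting this from (12) proves (14).

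**Step 3: at most four points satisfy $\nu_x(R)\ge s$.**

Suppose there are five such points, and let $Q$ be a conic through them. At each of them $\nu_x(R_2)\ge s-\rho_1$. Bézout for $Q$ and $R_2$ gives $2\rho_2\ge5(s-\rho_1)$, that is, $\rho_1+\frac25\rho_2\ge s$. With (14),
$$\rho=6\big(\rho_1+\tfrac12\rho_2\big)-5\big(\rho_1+\tfrac25\rho_2\big)<s+\tfrac13 .$$

Let $L$ be the line through two of the five points, and let $c\ge0$ be its coefficient in $R$. Bézout for $L$ and $R-cL$ gives $2(s-c)\le\rho-c$. Hence $c\ge2s-\rho>s-\frac13$.

For $s=2$ this contradicts $c\le1$. For $s=1$ it shows that $L$ is a component of $R$ with coefficient greater than $2/3$. Then $B+L$ has degree $n$, and all its components have coefficient greater than $2/3$ in $\theta$. This contradicts the hypothesis.

**Step 4: conclusion.**

Let $s=1$. Step 3 gives $|Z|\le4$. By (14), $\rho<2+\frac19$. If two points of $S$ lay off $B$, the line through them would give, as in Step 3, $\rho\ge4-c\ge3$. So $|S\setminus B|\le1$, and (I) holds.

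Let $s=2$. Step 3 gives $|S\setminus B|\le4$. Here $g(n-1)=\binom D2$, so $|\operatorname{Sing}B|>\binom D2-4000$. If $B$ has $r$ components, (5) gives $D-r<4000$. At most $D-r$ components are not lines, so at least $D-2(D-r)>D-8000$ are lines. Each point of $Z$ lies on at most one component of $B$. So more than $D-12000\ge4000$ of these lines avoid $Z$, and (II) holds. ∎

## 6. Proofs of Theorem 2(c) and Corollary 3

**Proof of Theorem 2(c).** Put $j=m-d-4\ge0$. By Lemma 6, it suffices to prove $\operatorname{ex}_d(S)\le K(d,m-1)+4$ for each finite $S\subset V_{2/m}(T)$. By (3), with $m-1$ in place of $m$, it is enough to find a curve $F$ of degree $f\le d$ with
$$|S\setminus F|\le g(m-1-f)+fj+4.\tag{15}$$
When $j=0$, the bound to be proved is simply $\operatorname{ex}_d(S)\le5$.

Take $A$, $h$, $n$ and $\theta$ from Lemmas 5 and 8. Then $h\le d$ and $n>m/2\ge10^5$. Put $S'=S\setminus A$. If $|S'|\le g(n-1)$, then $F=A$ satisfies (15).

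Otherwise apply Proposition 11 to $S'$, obtaining $B$ and $Z$. Let $D=\deg B$. We will split $B=B'+B''$ and take $F=A+B'$. In all cases
$$S\setminus F\subset\operatorname{Sing}B''\cup Z.\tag{16}$$
If $B''$ avoids $Z$, we have the stronger inclusion
$$S\setminus F\subset\operatorname{Sing}B''\cup(S'\setminus B).\tag{17}$$

**Case (I).** Here $\deg B''=m-1-f$. If $B''$ has $r''\ge1$ components, then (5) and (16) give $|S\setminus F|\le g(m-1-f)+r''+3$. So it suffices to arrange
$$f\le d\qquad\text{and}\qquad r''-1\le fj.\tag{18}$$

*Suppose $j\ge1$.* Let $B$ have $r$ components, and put $q=\max\{0,\lfloor(r-h)/2\rfloor\}$. Let $B'$ consist of $q$ components of smallest degree, and put $e=\deg B'$. Then
$$f=h+e\ge h+q\ge r-q-1=r''-1.$$
If $q=0$, then $f=h\le d$. If $q>0$, then $B''$ has at least $q+h$ components, and any $q$ of them have total degree at least $e$. So $D-e\ge e+h$. It follows that $2f\le D+h=m-1\le2d+1$, and $f\le d$. Thus (18) holds.

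*Suppose $j=0$.* If $B$ has a component of degree at least 3, take it as $B''$. Then $r''=1$ and $f\le m-4=d$, so (18) holds.

Otherwise all components of $B$ are lines or conics, and at most four of them meet $Z$. So we can take for $B''$ either three lines or two conics, avoiding $Z$. Then $f\le d$ and $|\operatorname{Sing}B''|\le4$. By (17), $|S\setminus F|\le4+1=5$.

**Case (II).** Here $h+D=m-2$.

*Suppose $j=0$.* Let $B''$ consist of two lines avoiding $Z$. Then $f=m-4=d$, and (17) gives $|S\setminus F|\le1+4=5$.

*Suppose $j\ge1$.* Let $B'$ consist of $\max\{0,4000-h\}$ lines of $B$. Then $f=\max\{h,4000\}\le d$ and $\deg B''=m-2-f$. By (5) and (16),
$$|S\setminus F|\le\binom{m-2-f}2+4000\le g(m-1-f)+fj .$$
So (15) holds. ∎

**Proof of Corollary 3.** The upper bounds on $\alpha(d,k)$ follow from Theorem 2(a) and (c). For the lower bounds, note that $E_\beta(T)\subset V_\alpha(T)$ whenever $\alpha<\beta$. So (8) gives $\alpha(d,k)\ge2/(d+3)$ for $k\le2$, and (9) gives $\alpha(d,k)\ge2/m$ for $k<K(d,m)$. The bound $\alpha(d,k)\ge1/(d+1)$ was noted in the introduction. ∎

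## 7. Proof of Theorem 4

Let $V=V_{2/5}(T)$. If $V$ lies in a plane, apply (7) with $d=2$. Assume that it does not. We argue with the edges of a simplex, in the spirit of [CT, §2].

*Claim. If $p_0,\dots,p_3\in V$ are not coplanar, then $V$ lies on the six lines $p_ip_k$.*

Suppose $q\in V$ lies on none of these lines. After renumbering, choose coordinates in which $p_0,\dots,p_3$ are the first four coordinate points, and $q$ is either the fifth coordinate point or $[1:1:1:c:0:\dots:0]$ with $c\in\{0,1\}$.

In both cases the five points are the common zero set of a family of quadrics $Q_i$. In the first case use $x_ix_k$ for $0\le i<k\le4$, and $x_l^2$ for $l\ge5$. In the second case use
$$x_0x_1-x_0x_2,\qquad x_0x_1-x_1x_2,\qquad x_ix_3-c\,x_0x_1\ \ (i=0,1,2),\qquad x_l^2\ \ (l\ge4).$$
Indeed, at a common zero with $x_0x_1=0$ all products $x_ix_k$ with $i\ne k$ vanish, so the point is one of the $p_i$. A common zero with $x_0x_1\ne0$ equals $q$.

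In an affine chart containing the five points, apply (1) to $u=\frac12\log\sum|Q_i|^2$. The five Lelong numbers have sum at most 2, although each exceeds $2/5$. This contradiction proves the claim.

Fix four such points. Suppose that two adjacent edges, say $p_0p_1$ and $p_0p_2$, contain points $p$ and $q$ of $V$, respectively, that are not vertices. Then $p,p_1,p_2,p_3$ are not coplanar, and $q$ lies on none of the six lines joining them. This contradicts the claim.

So the edges that contain points of $V$ other than vertices are pairwise disjoint. Hence $V$ lies on a pair of opposite edges, which are skew lines. ∎

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[Ch] G. V. Chudnovsky, *Singular points on complex hypersurfaces and multidimensional Schwarz lemma*, Séminaire de Théorie des Nombres, Paris 1979–80, Progr. Math. 12, Birkhäuser, 1981, 29–69.

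[Co] D. Coman, *Entire pluricomplex Green functions and Lelong numbers of projective currents*, arXiv:math/0409210.

[CT] D. Coman, T. T. Truong, *Geometric properties of upper level sets of Lelong numbers on projective spaces*, arXiv:1305.0864.

[EV] H. Esnault, E. Viehweg, *Sur une minoration du degré d'hypersurfaces s'annulant en certains points*, Math. Ann. 263 (1983), 75–86.

[Ha] J. Harris, *On the Severi problem*, Invent. Math. 84 (1986), 445–461.

[HS] T. H. Hà, A. Sivakumar, *Polynomial interpolation and the Waldschmidt constant of points in projective space*, arXiv:2608.16040.

[KY1] A. U. Ö. Kişisel, Ö. Yazıcı, *Upper level sets of Lelong numbers on $\mathbb P^2$ and cubic curves*, arXiv:2105.06248.

[KY2] A. U. Ö. Kişisel, Ö. Yazıcı, *Lelong numbers above an arbitrary bound and plane curves*, arXiv:2611.24365.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

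[Si] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. 27 (1974), 53–156.
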